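\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dit}{dit}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Reading the Model off the Distinctions:\\
A Short Proof of Correctness and Completeness for Partition Tableaus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ellerman's correctness and
completeness theorems for the tableaus of partition logic. On a complete
branch, the pairs at which a formula is signed $T$ already are the distinctions
of a partition. So the countermodel needs no construction, and it is verified
directly from the definition of the partition operations, without using two of
the four structural rules. A separate section shows that the infinite branching
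in the rule for the meet cannot be removed, since the partition tautologies are
not recursively enumerable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The idea of the proof}

In the logic of subsets, an open complete branch of a tableau describes its own
countermodel: each variable denotes the set of elements which the branch puts
into it. Partition logic (Ellerman 2010) replaces the elements of a subset by
the distinctions of a partition. The matching recipe is to let each variable
denote the partition having just the distinctions which the branch gives it.

The original proof goes the other way. It generates partitions from the
identifications on the branch, and must then show that they make the required
distinctions. This is done twice, for variables and for compound formulas, by
supposing that a chain connects the two elements, finding a finite stage that
contains the chain, and running a structural rule along it to a contradiction.
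Both arguments disappear once one notices that the distinctions asserted of
\emph{any} formula form a partition. For a variable, that partition is its
value. The value of a compound formula is defined as the largest partition
obeying certain conditions, and the asserted partition obeys them.

The rest of this section gives the definitions and one lemma. Section 2 proves
the main theorems. Section 3, on which they do not depend, shows that they
cannot be strengthened to give finite proofs of all tautologies.

\subsection{Partitions and their operations}

Universe sets $U$ have at least two elements, and a \textit{pair} is an ordered
pair of distinct elements. The \textit{dit set} $\dit(\pi)$ of a partition
$\pi$ on $U$ consists of the pairs whose members lie in different blocks. A set
$S$ of pairs is a dit set iff its complement in $U\times U$ is an equivalence
relation, that is, iff $S$ is symmetric and \textit{anti-transitive}: whenever
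$(u,u')\in S$ and $a$ is a third element, $(u,a)\in S$ or $(a,u')\in S$. Unions
preserve these properties, so every set $S$ of pairs contains a largest dit
set, its \textit{interior} $\intr(S)$.

The statement $(u,u'):T\pi$ is \textit{true} if $(u,u')\in\dit(\pi)$, and
$(u,u'):F\pi$ is true otherwise. Each connective $\ast$ has its usual
\textit{Boolean conditions}.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Operation & Conditions for $T$ & Conditions for $F$\\\hline\hline
Join $\sigma\vee\pi$ & $T\sigma$ or $T\pi$ & $F\sigma$ and $F\pi$\\\hline
Implication $\sigma\Rightarrow\pi$ & $F\sigma$ or $T\pi$ & $T\sigma$ and $F\pi$\\\hline
Nand $\sigma\mid\pi$ & $F\sigma$ or $F\pi$ & $T\sigma$ and $T\pi$\\\hline
Meet $\sigma\wedge\pi$ & $T\sigma$ and $T\pi$ & $F\sigma$ or $F\pi$\\\hline
\end{tabular}

\smallskip
The four connectives
\end{center}

\noindent Let $S(\sigma\ast\pi)$ be the set of pairs where the conditions for
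$T$ are true. The partition $\sigma\ast\pi$ is defined by
\begin{equation}\label{def}
\dit(\sigma\ast\pi)=\intr S(\sigma\ast\pi).
\end{equation}
Call the remaining pairs, where the conditions for $F$ are true,
\textit{linked}. A partition has its dit set inside $S(\sigma\ast\pi)$ iff it
identifies all linked pairs. Hence the blocks of $\sigma\ast\pi$ are the
connected components of the graph of linked pairs. A path in this graph is a
\textit{falsifying chain}.

Formulas are built from variables by the four connectives. The discrete
partition $1$ and the one-block partition $0$ are given by
$\alpha\Rightarrow\alpha$ and $1\mid1$. A \textit{partition tautology} is a
formula with value $1$ under every assignment of partitions on every universe.

\subsection{Short falsifying chains}

\begin{lemma}\label{short}
Two elements of a block of $\sigma\vee\pi$, $\sigma\Rightarrow\pi$, or
$\sigma\mid\pi$ are joined by a falsifying chain of at most $1$, $2$, or $4$
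links, respectively.
\end{lemma}

\noindent Proof: Take a shortest such chain $x_0,\dots,x_n$. For the join, its
ends share a $\sigma$-block and a $\pi$-block, so they are linked. In the other
cases we use the fact that no $x_k$ with $k\geq3$ is linked to $x_0$ or $x_1$.
For the implication, the chain lies in one $\pi$-block, so $x_3$ would share a
$\sigma$-block with both $x_0$ and $x_1$, which $\sigma$ distinguishes.

For the nand, give each point its $\sigma$-block and $\pi$-block as
coordinates. Points are linked iff they differ in both. Thus, given linked
points with coordinates $(s,p)$ and $(s',p')$,
\begin{equation}\label{two}
\text{a point linked to neither has coordinates $(s,p')$ or $(s',p)$.}
\end{equation}
If $n\geq5$, then some $x_i,x_j$ with $3\leq i<j\leq5$ have equal coordinates,
and the link from $x_{i-1}$ to $x_j$ shortens the chain. $\blacksquare$

\section{Correctness and completeness}

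\subsection{The tableau rules}

A \textit{tableau for} $\varphi$ is a tree grown from the root
$(u_0,u_1):F\varphi$ by the following rules, which are those of Ellerman
(2010).

\begin{center}
\begin{tabular}{|l|l|p{4.7cm}|}\hline
Rule & Premise & Conclusion\\\hline\hline
$T\ast$ & $(u,u'):T(\sigma\ast\pi)$ & the conditions for $T$ at $(u,u')$\\\hline
$F\ast$ & $(u,u'):F(\sigma\ast\pi)$ & the conditions for $F$ at each link of a chain from $u$ to $u'$\\\hline
$T$-symmetry & $(u,u'):T\psi$ & $(u',u):T\psi$\\\hline
$T$-anti-transitivity & $(u,u'):T\psi$ & $(u,a):T\psi$ or $(a,u'):T\psi$\\\hline
$F$-symmetry & $(u,u'):F\psi$ & $(u',u):F\psi$\\\hline
$F$-transitivity & $(u,a),(a,u'):F\psi$ & $(u,u'):F\psi$\\\hline
\end{tabular}

\smallskip
Connective rules and structural rules
\end{center}

\noindent Here $u,u',a$ are distinct elements already on the branch. The chain
in $F\ast$ has at most $1$, $2$, or $4$ links for $\vee$, $\Rightarrow$, or
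$\mid$, and any finite number for $\wedge$. It may pass through old elements
and new ones, the latter being taken in order from $u_2,u_3,\dots$. Applying a
rule creates one child for each alternative, that is, for each choice of a
chain and of one side of every ``or.'' In particular, $F\wedge$ has
alternatives of every length.\footnote{This is the rule as displayed in
Ellerman (2010) and as used in the proofs there. The discussion around those
proofs also proposes a ``generic chain'' with finitely many alternatives, and
concludes that closed tableaus are finite. We do not prove that further claim,
because Section 3 refutes it for any mechanically checkable notion of generic
chain.}

A branch is \textit{closed}, and stops, when some formula has both signs at one
pair. Otherwise it is \textit{open}. It is \textit{complete} if, for every
application of a rule available on it, it contains one of the alternatives. (A
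branch that is complete stage by stage in Ellerman's sense has this property.)
A tableau \textit{closes} if all its branches are closed, and is
\textit{completed} if all its open branches are complete.

\subsection{Correctness theorem}

\begin{theorem}[Correctness]
If some tableau for $\varphi$ closes, then $\varphi$ is a partition tautology.
\end{theorem}

\noindent Proof: Suppose that $\varphi$ fails to distinguish two elements in
some model, and name them $u_0,u_1$, so that the root is true. We descend any
tableau for $\varphi$, keeping all statements true and letting distinct names
denote distinct elements. A structural rule has a true alternative because dit
sets are the complements of equivalence relations. A $T\ast$ rule has one
because $\dit(\sigma\ast\pi)\subseteq S(\sigma\ast\pi)$. For $F\ast$, take a
shortest falsifying chain in the model and give new names to its unnamed
points; its length is allowed by Lemma \ref{short}. The resulting branch
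contains only true statements, so it is open. $\blacksquare$

\subsection{Completeness theorem}

\subsubsection{Existence of completed tableaus}

An application of a rule is specified by the rule, its premises, and possibly
an element $a$. List these countably many applications so that each occurs
infinitely often. At step $n$, perform the $n$th one at the end of every open
branch where it is available. An application that becomes available stays
available and comes up later in the list. So the limit is a completed tableau.

\subsubsection{Satisfaction and completeness}

\begin{theorem}[Satisfaction]\label{sat}
The statements on an open complete branch are all true in a model whose
universe is the set $U$ of elements on the branch.
\end{theorem}

\noindent Proof: For each formula $\psi$, let $T_\psi$ be the set of pairs at
which the branch asserts $T\psi$. The two structural $T$ rules say that
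\emph{$T_\psi$ is a dit set on $U$}. Interpret each variable $\alpha$ by
$\dit(\alpha)=T_\alpha$. Since the branch is open, its statements about
variables are true.

Let $\psi=\sigma\ast\pi$, and assume inductively that the statements about
$\sigma$ and $\pi$ are true. The $T\ast$ rule gives $T_\psi\subseteq S(\psi)$.
As $T_\psi$ is a dit set,
\[
T_\psi\subseteq\intr S(\psi)=\dit(\psi).
\]
If the branch asserts $(u,u'):F\psi$, then the $F\ast$ rule gives a falsifying
chain from $u$ to $u'$, so $(u,u')\notin\dit(\psi)$. $\blacksquare$

\begin{theorem}[Completeness]
If $\varphi$ is a partition tautology, then every completed tableau for
$\varphi$ closes. In particular, $\varphi$ has a closed tableau.
\end{theorem}

\noindent Proof: An open branch would make $(u_0,u_1):F\varphi$ true in some
model, by Theorem \ref{sat}. A completed tableau was constructed above.
$\blacksquare$

\medskip
This finishes the proof of the main theorems. Theorem \ref{sat} uses neither
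$F$-symmetry nor $F$-transitivity, so both rules can be dropped from the
system. Every rule other than $F\wedge$ has finitely many alternatives, so by
K\"{o}nig's lemma a closed tableau that does not use $F\wedge$ is finite.

\section{Why the meet rule must be infinitary}

A \textit{tile} is a quadruple of colors, for its left, right, bottom, and top
edges. In a \textit{tiling}, adjacent tiles agree on their common edge. We use
the following theorem of Harel (1985, 1986): given a finite set $\mathcal{D}$
of tiles and $d\in\mathcal{D}$, it is $\Sigma^1_1$-complete to decide whether
$\mathcal{D}$ tiles $\mathbb{N}\times\mathbb{N}$ with $d$ occurring infinitely
often in the bottom row. Call such a tiling \textit{recurrent}. We shall
compute a formula that is a tautology iff there is no recurrent tiling.

\subsection{Systems of conditions}

Within a $\pi$-block, the graph of $\sigma\Rightarrow\pi$ is complete
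multipartite, with parts cut out by $\sigma$, and it has no links between
$\pi$-blocks. So $\sigma\Rightarrow\pi$ breaks into singletons the $\pi$-blocks
that lie in a $\sigma$-block, and keeps the others. In particular,
$\lnot\eta=(\eta\Rightarrow0)$ is $1$ if $\eta=0$ and is $0$ otherwise.

A \textit{system} is a finite list of conditions $\eta=0$ or $\eta\neq0$ on
formulas $\eta$. Take $\lnot\lnot\eta$ for each condition of the first kind and
$\lnot\eta$ for each of the second. The join of these formulas is a tautology
iff the system has no solution on any universe. A property is
\textit{expressible} if it is equivalent to the solvability of a system in
additional variables.

Call $\theta$ \textit{full} if it has no singleton blocks. A
$\theta$-\textit{set} is a union $X$ of $\theta$-blocks, and $\theta_X$ is the
partition that agrees with $\theta$ on $X$ and is discrete elsewhere. For full
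$\theta$ and any $\rho$, there is a $\theta$-set $X$ with
\[
(\rho\Rightarrow\theta)=\theta_X,\qquad
((\rho\Rightarrow\theta)\Rightarrow\theta)=\theta_{X^c},
\]
and every $\theta$-set arises in this way, from $\rho=\theta_{X^c}$. So a
system may involve \textit{unknown $\theta$-sets}, each represented by a new
variable $\rho$. We write $[X]$ for the partition with the block $X$ and
singletons elsewhere. Thus $[X]=\kappa_X$ when $\kappa=\{X,X^c\}$, and
$\theta\wedge[X]=0$ says that every $\theta$-block meets $X$.

\begin{lemma}\label{express}
The following are expressible, by systems that can be computed:
\begin{enumerate}
\item[(a)] $\theta$ is full;
\item[(b)] $\theta$ is full and refines $\eta$, i.e., each $\theta$-block lies
in an $\eta$-block;
\item[(c)] an unknown set, or its complement, is non-empty;
\item[(d)] a given Boolean equation holds between unknown sets;
\item[(e)] $\kappa$ is full, and its blocks are the unknown $\kappa$-set $X$
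and its complement.
\end{enumerate}
\end{lemma}

\noindent Proof: (a) Use $\theta\wedge(\rho\Rightarrow\pi)=0$ and
$\theta\wedge((\rho\Rightarrow\pi)\Rightarrow\pi)=0$. Every point is a
singleton in one of the two implications, so a singleton of $\theta$ would be a
singleton of one of the meets. Conversely, if $\theta$ is full, choose $A$ so
that every block meets both $A$ and $A^c$. For $\pi=\{A,A^c\}$ and
$\rho=[A^c]$, the implications are $[A]$ and $[A^c]$.

(b) This says that $(\eta\Rightarrow\theta)\Rightarrow\theta$ is full.

(c) Use $\xi\neq0$ and $\xi\wedge\theta_X=0$. This is impossible if $X$ is
empty, and if $a\in X$ it holds for $\xi=[U-\{a\}]$.

(d) By conjunctive normal form, it suffices to express that certain unknown
sets and complements cover $U$. This says that the meet of the corresponding
partitions $\theta_X$ is full.

(e) Require that $\sigma\mid\pi$ be full and refine $\kappa$, and that $X$ and
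$X^c$ be non-empty. This suffices because a full nand has at most two blocks.
Indeed, fix a link. By (\ref{two}), the points outside its block are of two
kinds, and two of them are linked iff their kinds differ. None is isolated, so
they form at most one block. Conversely, split $X$ into non-empty parts
$X_1,X_2$ and $X^c$ into non-empty parts $Y_1,Y_2$. Then $\{X,X^c\}$ is the
nand of $\{X_1\cup Y_1,X_2\cup Y_2\}$ and $\{X_1\cup Y_2,X_2\cup Y_1\}$.
$\blacksquare$

\subsection{Recurrent tilings as countermodels}

\begin{theorem}\label{hard}
The set of partition tautologies is $\Pi^1_1$-hard.
\end{theorem}

\noindent Proof: Given $\mathcal{D}$ and $d$, we write a system that is
solvable iff there is a recurrent tiling. The indices $i,j$ run modulo $2$. The
unknowns are:
\begin{itemize}
\item full partitions $h_i$, $v_j$, $\kappa=\{A_0,A_1\}$,
$\lambda=\{B_0,B_1\}$, and $\zeta=\{Z,Z^c\}$;
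\item maps $c_i$ and $e_j$ from $U$ to the edge colors, constant on the blocks
of $h_i$ and $v_j$ respectively, each given by finitely many disjoint unknown
sets covering $U$;
\item $h_i$-sets $K_i$ and an $(h_0\wedge h_1)$-set $R$.
\end{itemize}
Put $\iota=h_0\vee h_1\vee v_0\vee v_1\vee\zeta$ and $k_i=(h_i)_{K_i}$. For
$u\in A_i\cap B_j$, let $\tau(u)$ be the tile
$(c_{i+1}(u),c_i(u),e_{j+1}(u),e_j(u))$. By Lemma \ref{express} we can require,
for all $i,j$:
\begin{enumerate}
\item[(i)] $h_i$ refines $\lambda$, and $v_j$ refines $\kappa$;
\item[(ii)] every $h_i$-block meets $A_{i+1}$, and every $v_j$-block meets
$B_{j+1}$;
\item[(iii)] $(h_i\wedge v_j)\vee\kappa\vee\lambda$ is full and refines
$\iota$;
\item[(iv)] $\tau$ takes its values in $\mathcal{D}$, $\tau=d$ on $R\cap Z$,
and $R\neq\emptyset$;
\item[(v)] $K_i\cap A_i\cap Z=\emptyset$, and every $(k_0\wedge k_1)$-block
meets $Z$.
\end{enumerate}

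\textit{From a tiling to a solution.} Let $U$ have two points in each cell
$(m,n)$ of $\mathbb{N}\times\mathbb{N}$. Let $A_i$ consist of the cells with
$m\equiv i$, and $B_j$ of those with $n\equiv j$. For $m\equiv i$ and
$m\geq-1$, the cells $(m,n)$ and $(m+1,n)$ form an $h_i$-block (a single cell
if $m=-1$), on which $c_i$ is the color of the left edge of $(m+1,n)$. Define
$v_j$ and $e_j$ in the same way vertically. Then $\tau$ is the given tiling,
and the blocks of $(h_i\wedge v_j)\vee\kappa\vee\lambda$ are the cells. Let $R$
be the bottom row. Let $Z$ consist of $R^c$ and the cells $(m,0)$ with $m>0$
that carry $d$. Let $K_i$ be the union of the $h_i$-blocks that meet $A_i-Z$.
Conditions (i)--(iv) hold, and $K_i\cap A_i=A_i-Z$. Each cell outside $Z$ is
joined to its right neighbor by $k_0$ or $k_1$, so recurrence gives (v).

\textit{From a solution to a tiling.} Call the $\iota$-blocks cells. By (i) and
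the definition of $\iota$, all the sets listed above are unions of cells, so
$\tau$ is constant on cells. By (i)--(iii), each $h_i$-block meets $A_{i+1}$ in
exactly one cell. For a cell $x\subseteq A_i$, let $fx$ be that cell in the
$h_i$-block of $x$. Define $gx$ likewise from $v_j$ and $B_{j+1}$ when
$x\subseteq B_j$. If $x\subseteq A_i\cap B_j$, then $fgx$ and $gfx$ both lie in
$A_{i+1}\cap B_{j+1}$ and in the $(h_i\wedge v_j)$-block of $x$, so they are
equal by (iii). The right color $c_i(x)$ of $\tau(x)$ is the left color
$c_i(fx)$ of $\tau(fx)$, and similarly for $g$. Hence, for a cell
$x_0\subseteq R$, the map $(m,n)\mapsto\tau(f^mg^nx_0)$ is a tiling, and the
cells $f^mx_0$ of its bottom row lie in $R$.

Let $Y$ be the union of the cells $x$ whose orbit $x,fx,f^2x,\dots$ avoids $Z$.
Consider an $h_i$-block $H\subseteq K_i$ and its cell $w=H\cap A_{i+1}$. Every
other cell of $H$ is outside $Z$ by (v), and $f$ sends it to $w$. So $H$ lies
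inside or outside $Y$ according as $w$ does. Thus $Y$ is a union of
$(k_0\wedge k_1)$-blocks that misses $Z$, and (v) forces $Y=\emptyset$. Every
orbit therefore enters $Z$, and so enters it infinitely often. By (iv), the
tiling is recurrent. $\blacksquare$

\begin{corollary}
No system of finite, mechanically checkable proofs is correct and complete for
partition logic. The logic is undecidable, and some formula has countermodels
but no finite one.
\end{corollary}

\noindent Proof: Neither a $\Pi^1_1$-hard set nor its complement is recursively
enumerable. Such a proof system would enumerate the tautologies. If finite
countermodels always sufficed, searching for them would enumerate the
non-tautologies. $\blacksquare$

\section{Concluding remarks}

The logic, the rules, the bounds in Lemma \ref{short}, and the three theorems
of Section 2 are due to Ellerman (2010), whose proof is the only earlier one
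known to us. Following a true branch, scheduling the rules fairly, and arguing
by induction on a saturated branch are standard steps (Hintikka 1955; Smullyan
1968), and both proofs take them. The maximality of the interior appears in
Ellerman (2010) as an adjunction used to characterize implication, though not
in the treatment of tableaus. The coordinates for the nand also come from that
paper, and our sentence on implication in Lemma \ref{short} is essentially an
argument of Ellerman (2019). The table shows where the two proofs differ.

\begin{center}
\begin{tabular}{|p{2.5cm}|p{4.7cm}|p{3.5cm}|}\hline
Step & Ellerman (2010) & Here\\\hline\hline
The model & components of a graph of $F$-statements & $\dit(\alpha)=T_\alpha$\\\hline
Variables & contract a chain by $F$-transitivity at a finite stage & the branch is open\\\hline
Compound $T$-statements & push $T\psi$ onto a supposed chain at a finite stage & $T_\psi$ is a dit set inside $S(\psi)$\\\hline
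Completion & stages, each saturated by a terminating cycle of rules & one enumeration\\\hline
Four links & point-by-point analysis in the plane & three points of two kinds\\\hline
\end{tabular}

\smallskip
The two proofs compared
\end{center}

\noindent The proof of Theorem \ref{sat} never looks at a truth table. It
applies unchanged to any Boolean connective, of any arity, interpreted by
(\ref{def}).

In Section 3, the coding of unions of blocks by implications is Ellerman's
``Boolean core.'' Reducing from recurrent tilings is Harel's method, and
building a grid from overlapping equivalence classes is a familiar device
(Kiero\'{n}ski and Otto 2012; Fiuk 2026). The step particular to partition
logic is that a nand without singletons has at most two blocks. We have not
found Theorem \ref{hard} in the literature. For the language with all four
connectives, it gives negative answers to the questions on decidability and
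finite countermodels raised in Ellerman (2010). It also shows that a complete
calculus needs an infinitary ingredient, such as the unrestricted chains of the
$F\wedge$ rule.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Ellerman, D. (2010). The logic of partitions: Introduction to the dual of
the logic of subsets. \textit{Review of Symbolic Logic} 3(2), 287--350.
arXiv:0902.1950.

\item Ellerman, D. (2019). A graph-theoretic method to define any Boolean
operation on partitions. \textit{The Art of Discrete and Applied Mathematics}
2(2), 1--9. arXiv:1906.04539.

\item Fiuk, O. (2026). The guarded fragment with nested equivalences.
arXiv:2605.15072.

\item Harel, D. (1985). Recurring dominoes: Making the highly undecidable
highly understandable. \textit{Annals of Discrete Mathematics} 24, 51--72.

\item Harel, D. (1986). Effective transformations on infinite trees, with
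applications to high undecidability, dominoes, and fairness. \textit{Journal of
the ACM} 33(1), 224--248.

\item Hintikka, J. (1955). Form and content in quantification theory.
\textit{Acta Philosophica Fennica} 8, 7--55.

\item Kiero\'{n}ski, E. and M. Otto (2012). Small substructures and
decidability issues for first-order logic with two variables. \textit{Journal
of Symbolic Logic} 77(3), 729--765.

\item Smullyan, R. (1968). \textit{First-Order Logic}. Berlin: Springer.
\end{list}

\end{document}
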